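# A short proof of the logarithmic gap between scalar and vector coding in generalized combination networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Wei, Puchinger, Wachter-Zeh and Schwartz proved that vector-linear coding saves $\Theta(\log r)$ bits per symbol over scalar-linear coding in non-minimal generalized combination networks with direct links and $r$ middle nodes. They also gave explicit upper and lower bounds on the saving. We prove their theorem, including the explicit bounds, in about a page. The proof uses one pigeonhole argument, one expectation and one count of the roots of a polynomial. It relies on no cited result.

## 1. The theorem

Fix integers
$$r\ge\alpha\ge2,\qquad \ell\ge1,\qquad \varepsilon\ge0,\qquad \ell+\varepsilon<h\le\alpha\ell+\varepsilon .$$
In the *generalized combination network*, a source holds $h$ messages and has $\ell$ links to each of $r$ middle nodes. There is one receiver for every set of $\alpha$ middle nodes. It has $\ell$ links from each of them and $\varepsilon$ direct links from the source, and it must recover all the messages. Outside the stated range of $h$, the network is trivial or unsolvable.

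In a *$(q,t)$-solution*, each message is a vector in $\mathbb F_q^t$, each link carries such a vector, and all operations are $\mathbb F_q$-linear. Let $q_s$ be the least $q$ for which a $(q,1)$-solution exists. Let $q_v$ be the least $q^t$ for which a $(q,t)$-solution exists. With logarithms to base 2, put
$$\operatorname{gap}=\log q_s-\log q_v\ \ge 0 .$$

The bounds of [1] involve the following quantities:
$$\gamma=3.48,\qquad D=\alpha\ell+\varepsilon-h,\qquad \theta=\alpha+1-\Big\lfloor\frac{h-\varepsilon}{\ell}\Big\rfloor,\qquad \beta=\Big(\frac{(\alpha-1)!}{2e\gamma\alpha}\Big)^{1/(\alpha-1)},$$
$$u(t)=\ell t(\varepsilon t+1),\qquad f(t)=(\varepsilon t+1)(Dt+1),$$
$$g(t)=\begin{cases}u(t)&\text{if }h\le2\ell,\\ (h-\ell)\,t\,\big((2\ell+\varepsilon-h)t+1\big)&\text{if }h>2\ell.\end{cases}$$
To state the two cases of [1] together, define $X$, $Y$ and $F$ by this table.

| | $X$ | $Y$ | $F(t)$ |
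|---|---|---|---|
| Case I: $h\ge2\ell+\varepsilon$ | $\log\frac{r+\theta-\alpha}{\gamma\theta}$ | $\log\frac r\beta$ | $\frac{f(t)}{\alpha-1}$ |
| Case II: $h<2\ell+\varepsilon$ | $\log\frac{r}{\gamma(\alpha-1)}$ | $\log\frac r{\alpha-1}$ | $g(t)$ |

Let $\psi(y)$ be the least prime power that is at least $y$. With $t$ ranging over positive integers and $q$ over prime powers, and with $\min\emptyset=\infty$, put
$$T=\min\{t: F(t)\ge Y\},\qquad A=\min\{t\log q: u(t)\log q\ge X\}.$$

**Theorem** (Liu, Wei, Puchinger, Wachter-Zeh and Schwartz [1]).

**(a)** For all parameters,
$$\frac{X}{\ell(\varepsilon+1)}-T\ \le\ \operatorname{gap}\ \le\ \log\psi\big(2^{Y/F(1)}\big)-A .$$

**(b)** Let $x\ge0$ solve $u(x)=\max\{X,0\}$. Then
$$\operatorname{gap}<\frac{Y}{F(1)}+1-\max\{x,1\}.$$

**(c)** If $\varepsilon,D\ge1$, then the coefficient $\lambda$ of $t^2$ in $F$ is positive, and
$$\operatorname{gap}\ge\frac{X}{\ell(\varepsilon+1)}-\Big\lceil\sqrt{Y/\lambda}\,\Big\rceil .$$

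**(d)** If $\varepsilon,D\ge1$ and $h,\alpha,\ell,\varepsilon$ are fixed, then $\operatorname{gap}=\Theta(\log r)$ as $r\to\infty$.

These are Theorems 6 and 7 and Corollaries 4 and 5 of [1], over the same range of parameters. We have made three small corrections. A field size is rounded up to a prime power, a vector length is rounded up to an integer, and one second-order coefficient is changed. The appendix shows that the printed statements are false without them.

### Previous work and what is new

Etzion and Wachter-Zeh [2] introduced these networks and showed that the gap can be positive. Etzion and Zhang [3] described solutions as covering Grassmannian codes or, dually, as subspace packings. The only proof of the theorem that I know is that of [1]; see also the thesis [4]. Later work gives counting and probabilistic bounds on covering Grassmannian codes in growing ambient dimension [5], and studies error-correcting codes on the same networks [6].

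The contribution here is a simpler proof. The argument of [1] follows the row spaces of the coding matrices. We instead ask which subspaces of dimension $\varepsilon t+1$ lie in their kernels. The necessary condition and the random construction then both come from counting these subspaces.

| Step | Proof in [1] | Proof here |
|---|---|---|
| Necessary condition | Two nested covering arguments in Case I; a bound quoted from [3] in Case II | One pigeonhole argument for both cases |
| Random construction | Enumeration of matrices by rank, a sum over ranks, a dependency count, and the Lovász Local Lemma | One expectation, with a better constant |
| Algebraic construction | Quoted results on rank-metric codes and their liftings, then dualization and a theorem of [3] | Essentially the same code, checked directly by counting roots |
| Lower bound on $A$ | A case analysis on the field size | The inequality $t\le\log q^t$ |

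The individual techniques are classical. Lemma 1 is a Singleton-type argument in the spirit of [7], and its case $\varepsilon=0$ is dual to [1, Lemma 1]. Lemma 2 uses the deletion method [8, Ch. 3]. The code in Lemma 3 is due to Delsarte [9] and Gabidulin [10], and its use in these networks goes back to [2].

## 2. The proof

Fix $q$ and $t$, and write
$$n=ht,\qquad k=\ell t,\qquad a=\varepsilon t+1 .$$
An *$a$-space* is a subspace of dimension $a$. A matrix *kills* a subspace if the subspace lies in its kernel.

The source holds $v\in\mathbb F_q^n$, and middle node $i$ receives $M_iv$ for some $k\times n$ matrix $M_i$. We may assume that the node forwards this vector, since the receivers can do any processing themselves. A receiver then knows $v$ modulo the common kernel $K$ of its $\alpha$ matrices. Its direct links carry an arbitrary linear map $\mathbb F_q^n\to\mathbb F_q^{\varepsilon t}$, which can be chosen injective on $K$ exactly when $\dim K<a$. Hence:

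> A $(q,t)$-solution amounts to a list of $r$ matrices of size $k\times n$, with repetitions allowed, such that no $a$-space is killed by $\alpha$ of them.

We need one standard estimate:
$$\text{a space of dimension }d\ge a\text{ contains fewer than }\gamma q^{a(d-a)}\ a\text{-spaces.}\tag{1}$$
Indeed, it contains $q^{ad}$ ordered $a$-tuples of vectors, and each $a$-space has $q^{a^2}\prod_{i=1}^a(1-q^{-i})$ ordered bases. The product is at least $\frac12\cdot\frac34\cdot\frac78\cdot\frac{15}{16}\big(1-\sum_{i\ge5}2^{-i}\big)>1/\gamma$.

**Lemma 1.** Let $s\ge0$ be an integer with $(s+1)\ell<h-\varepsilon$. If a $(q,t)$-solution exists, then
$$r-s<\gamma(\alpha-1-s)\,q^{u(t)} .$$

*Proof.* The hypothesis gives $s<\alpha-1$ and $n-sk\ge k+a$. So $M_1,\dots,M_s$ all kill some subspace $W$ of dimension $k+a$. Each of the other $r-s$ matrices has $k$ rows, so it kills an $a$-space in $W$. Each such $a$-space is killed by at most $\alpha-1-s$ of these other matrices. By (1), $W$ contains fewer than $\gamma q^{ak}=\gamma q^{u(t)}$ of these $a$-spaces. ∎

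**Lemma 2.** If $r^{\alpha-1}\le\frac{(\alpha-1)!}{e\gamma}\,q^{f(t)}$, then a $(q,t)$-solution exists.

*Proof.* Choose $N=r+\lfloor r/\alpha\rfloor$ matrices independently and uniformly at random. Each kills a given $a$-space with probability $q^{-ka}$. A *conflict* is an $a$-space together with a set of $\alpha$ indices whose matrices kill it. We have $N^\alpha<er^\alpha$ and $a(\alpha k+a-n)=f(t)$. By (1), the expected number of conflicts is therefore at most
$$\binom N\alpha\,\gamma q^{a(n-a)}\,q^{-\alpha ka}\ \le\ \frac{e\gamma r^\alpha}{\alpha!}\,q^{-f(t)}\ \le\ \frac r\alpha .$$
Take an outcome with at most $\lfloor r/\alpha\rfloor$ conflicts, and delete one matrix from each conflict. At least $r$ matrices remain, and they have no conflict. ∎

**Lemma 3.** If $h\le2\ell+\varepsilon$ and $r\le(\alpha-1)q^{g(t)}$, then a $(q,t)$-solution exists.

*Proof.* Put $m=\min\{k,n-k\}$, $m'=\max\{k,n-k\}$ and $\delta=n-k-\varepsilon t$. Then $1\le\delta\le m$ and $g(t)=m'(m-\delta+1)$. Fix an $m$-dimensional $\mathbb F_q$-subspace $V$ of $\mathbb F_{q^{m'}}$. The $q^{g(t)}$ polynomials
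$$\sum_{j=0}^{m-\delta}c_jz^{q^j},\qquad c_j\in\mathbb F_{q^{m'}},$$
define $\mathbb F_q$-linear maps $V\to\mathbb F_{q^{m'}}$. The difference of two distinct ones has at most $q^{m-\delta}$ roots, so it has rank at least $\delta$.

Write these maps as $k\times(n-k)$ matrices $C$, transposing if necessary, and list each matrix $(I_k\ \ C)$ exactly $\alpha-1$ times. Any $\alpha$ members of the list include two with $C\ne C'$. Stacked together, these two have rank $k+\operatorname{rank}(C-C')\ge n-\varepsilon t$, so they kill no common $a$-space. ∎

**Proof of the theorem.** Apply Lemma 1 with $s=\lfloor(h-\varepsilon)/\ell\rfloor-2=\alpha-1-\theta$ in Case I, and with $s=0$ in Case II. Apply Lemma 2 in Case I and Lemma 3 in Case II. This gives
$$F(t)\log q\ge Y\ \Longrightarrow\ \text{a }(q,t)\text{-solution exists}\ \Longrightarrow\ u(t)\log q\ge X .\tag{2}$$
Setting $t=1$ bounds $q_s$, and the definitions of $A$ and $T$ bound $q_v$:
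$$\frac X{\ell(\varepsilon+1)}\le\log q_s\le\log\psi\big(2^{Y/F(1)}\big),\qquad A\le\log q_v\le T .$$
Subtracting proves (a).

Since $r>\alpha-1>\beta$, we have $Y>0$. Rounding up to a power of 2 gives $\log\psi(2^{Y/F(1)})<Y/F(1)+1$. If $(q,t)$ attains the minimum defining $A$, then $A=t\log q\ge t\ge1$, and so
$$X\le u(t)\log q=\ell A(\varepsilon t+1)\le u(A).$$
Thus $A\ge\max\{x,1\}$, which proves (b).

The coefficient $\lambda$ is $\varepsilon D/(\alpha-1)$ in Case I. In Case II it is $\ell\varepsilon$ or $(h-\ell)(2\ell+\varepsilon-h)$. So $\lambda>0$ when $\varepsilon,D\ge1$. Since $F(t)\ge\lambda t^2$, we have $T\le\lceil\sqrt{Y/\lambda}\,\rceil$, which proves (c).

Finally, $X$ and $Y$ are both $\log r+O(1)$, so (b) and (c) give (d). ∎

**Remark.** Part (d) alone needs even less. No matrix can occur $\alpha$ times in a solution, so $r\le(\alpha-1)q_s^{\ell h}$. By (1), $r$ random matrices have fewer than $\gamma r^\alpha q^{-f(t)}$ conflicts on average, so a solution exists once $q^{f(t)}\ge\gamma r^\alpha$. Taking $t=1$ shows that $\log q_s=\Theta(\log r)$. Taking $q=2$ shows that $\log q_v=O(\sqrt{\log r})$.

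## 3. Two by-products

**The additional bound for $\alpha=2$.** Lemma 1 also gives [1, Corollary 2]. Given a solution with $\alpha=2$, enlarge the row spaces so that every $M_i$ has rank $k$. The kernels have dimension $(h-\ell)t$. Any two of them span a space of dimension at least $2(h-\ell)t-\varepsilon t=(h-D)t$. Their basis matrices therefore solve the network in which $(\ell,\varepsilon)$ is replaced by $(h-\ell,D)$. These parameters satisfy our standing assumptions, and Lemma 1 with $s=0$ gives
$$r<\gamma\, q^{(h-\ell)t(Dt+1)}.\tag{3}$$

**Neither hypothesis in (d) can be dropped.** Suppose first that $\varepsilon=0$. Lemma 1 gives $r<\gamma(\alpha-1)q_v^\ell$. Conversely, if $q^\ell\ge r$, embed $\mathbb F_q^h$ linearly in the polynomials of degree less than $\alpha$ over $\mathbb F_{q^\ell}$. Evaluation at $r$ distinct points is then a scalar solution. Hence, for every $r$,
$$\operatorname{gap}<1+\tfrac1\ell\log\big(\gamma(\alpha-1)\big).$$
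So an unbounded gap requires direct links, as the conclusion of [1] suggests.

Next suppose that $D=0$ and $\alpha=2$, a case also treated in [2]. Lemma 3 and (3) give $\operatorname{gap}<1+(\log\gamma)/(h-\ell)$.

When $D=0$, $\varepsilon\ge1$ and $\alpha\ge3$, parts (a) and (b) still hold. As in [1], the order of the gap is not determined in that case.

## Appendix. Comparison with the printed statements

Nothing here is needed for the proof. Numbering follows the arXiv version of [1]. Its Theorem 7 is exactly the lower bound in (a).

**Rounding the field size.** Theorem 6 of [1] is the upper bound in (a) without $\psi$. Corollary 4 states that $\operatorname{gap}\le Y/F(1)-\max\{x-1,1\}$. Part (b) gives this exactly whenever $x\ge2$, and hence for all large $r$.

Some rounding is necessary. Take $\alpha=2$, $r=5$, and $(\ell,\varepsilon,h)=(1,7,9)$ in Case I or $(2,1,4)$ in Case II. Then $Y/F(1)<1$, so both printed statements assert a negative gap.

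**Rounding the vector length.** Corollary 5 of [1] is (c) without the ceiling. In Case II it also replaces $\log\gamma$ by 2 and $\lambda$ by $\ell\varepsilon$.

To see that the ceiling is needed, let $h\le 2\ell+\varepsilon$ and $r=(\alpha-1)4^{g(1)}$. Lemma 3 gives $q_s\le4$. Alphabets of size 2 or 3 force $t=1$, so the gap is 0. However:

- For $(\alpha,\ell,\varepsilon,h)=(2,3,2,6)$, in Case II, the printed lower bound is $16/9-\sqrt3>0$.
- For $(\alpha,\ell,\varepsilon,h)=(4,1,\varepsilon,\varepsilon+2)$, in Case I, it tends to $2-\sqrt3>0$ as $\varepsilon\to\infty$.

**The coefficient $\lambda$.** In Case II we have $\lambda=\ell\varepsilon$ when $h\le2\ell$, but $\ell\varepsilon$ cannot be used in general. Take $(\alpha,\ell,\varepsilon,h)=(2,2,2,5)$, so that $\lambda=3$ and $\ell\varepsilon=4$. Lemma 3 gives $\log q_s<\frac16\log r+1$. With $L=\log q_v$, inequality (3) gives $\log(r/\gamma)<3L(L+1)$. Hence
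$$\operatorname{gap}\le\tfrac16\log r-\sqrt{\tfrac13\log r}+O(1).$$
For large $r$ this contradicts the printed lower bound $\frac16\log r-\sqrt{\frac14\log r}-\frac13$.

**The auxiliary estimate on $A$.** Theorem 6 of [1] also records that, if $\tau=\lceil x\rceil\ge3$, then
$$A\ge\min\Big\{\tau,\ \frac{X}{\ell(\varepsilon(\tau-2)+1)}\Big\}\ge\tau-1 .$$
Our bound $A\ge x$ takes its place, but for completeness we repeat the argument of [1]. If $u(t)\log q\ge X$ and $q^t<2^\tau$, then $q\ge3$. Since $3^{\tau-1}>2^\tau$, it follows that $t\le\tau-2$. Now $t\log q\ge X/(\ell(\varepsilon t+1))$ gives the first inequality. The second follows from $X>u(\tau-1)$.
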